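\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\kb}{\overline{k}}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\betab}{\overline{\beta}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{A short proof of the Jordan--Arai theorem on points of Shimura curves
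over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jordan and Arai proved that an imaginary quadratic field $k$ of class number $>1$
carries points of only finitely many Shimura curves $M^B$, and that the primes dividing
the corresponding discriminants are effectively bounded with at most one exception.
We give a short proof of both statements, which does not distinguish whether $k$
splits $B$. A point of $M^B(k)$ and a large prime $p$ ramified in $B$ define a character
of the absolute Galois group of $k$. One congruence shows that its sixth power is
trivial, and the required conditions on $p$ follow at once.
\end{abstract}

\noindent
{\bf keywords:} Shimura curves, fields of moduli, isogeny characters

\section{Introduction}

The modular curve $X_0(p)$ has no non-cuspidal rational point when the prime $p$
exceeds $163$, by a theorem of Mazur \cite{Ma}. Momose \cite{Mo} reached the same
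conclusion for large $p$ over any fixed quadratic field, apart from the imaginary ones
of class number one. This article concerns the quaternionic counterpart of these results.

Consider
\begin{itemize}
\item $B$: an indefinite quaternion division algebra over $\Q$, of discriminant $d(B)$,
\item $\cO$: a maximal order of $B$,
\item $k$: an imaginary quadratic field whose class number $h$ is greater than $1$.
\end{itemize}
A \textit{QM-abelian surface} is an abelian surface $A$ together with an embedding
$i:\cO\hookrightarrow\mathrm{End}(A)$. The coarse moduli scheme of such pairs over $\Q$
is the \textit{Shimura curve} $M^B$. We reprove the following two theorems
(see \cite[Theorems 1.1 and 1.2]{A}).

\begin{thm}
\label{main1}
Only finitely many integers occur as $d(B)$ for an algebra $B$ with
$M^B(k)\ne\emptyset$.
\end{thm}

Since $d(B)$ is square-free, this is a consequence of:

\begin{thm}
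\label{main2}
\begin{enumerate}[\upshape (1)]
\item There is a finite set $P(k)$ of primes, depending only on $k$, which contains
every prime factor of $d(B)$ whenever $M^B(k)\ne\emptyset$.
\item One can choose $P(k)$ so that all its elements, except at most one, are smaller
than an effectively computable constant $C(k)$.
\end{enumerate}
\end{thm}

Jordan \cite[Theorem 6.6]{J} treated the algebras split by $k$. For the other algebras,
a point of $M^B(k)$ does not come from a QM-abelian surface over $k$.
Arai \cite{A} overcame this by passing to quadratic extensions of $k$, which change in
the course of the proof, and by applying the transfer map to Jordan's isogeny character
$\varrho$. He then went through a classification of the resulting characters, using also
the theorem of Jordan and Livn\'e on $p$-adic points \cite{JL} and the determination of
the fields of definition of CM points \cite{GR}.

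We describe $P(k)$ in \S\ref{sec:sets}, construct our character in \S\ref{sec:char},
and finish the proof in \S\ref{sec:proof}. The idea is to use $\eta=\varrho^{1-p}$.
This character is insensitive to quadratic twists, so it is defined over $k$ with no
transfer. A crude bound for its ramification at $p$ is enough to prove $\eta^6=1$.
On the other hand, $\eta^{(p+1)/2}$ is the quadratic character modulo $p$. These two
identities give both $p\equiv 1\bmod 4$ and the condition on small primes to which a
theorem of Goldfeld applies. Thus we need neither the classification nor the results of
\cite{GR} and \cite{JL}. Goldfeld's theorem is the last step here, as it is in \cite{A}.
The optional \S\ref{sec:analytic} recalls why the case we use is true, and explains how
recent preprints on Landau--Siegel zeros remove the exception in
Theorem \ref{main2}(2).

Several ingredients come from earlier work. Rotger and de Vera-Piquero \cite{RdV}
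defined the isogeny character up to sign over the field of moduli and studied it by
means of local models. A power of it also arises from the Shimura covering
(see \cite{Sk}, \cite{Mat}). The comparison of a Frobenius eigenvalue with a generator of
a power of a non-principal prime, and the final congruence for the trace, belong to the
method of \cite{Ma}, \cite{J}, \cite{Mo}, \cite{A}. The restriction of $\eta^6$ to an
auxiliary field appears in \cite{A}. What we add is the single argument of
\S\ref{sec:proof}, which replaces \cite[\S\S4--6]{A}.

\subsection*{Notation}

\begin{itemize}
\item $\kb$: the algebraic closure of $k$ in $\C$,
\item $\overline{z}$: the complex conjugate of $z$,
\item $\cO_k$, $d_k$, $Cl_k$: the ring of integers, discriminant and class group of $k$,
\item $k_{\mfq}$, $\N_{\mfq}$: the completion at a prime $\mfq$ of $k$, and the norm of $\mfq$,
\item $\G_L$: the absolute Galois group of a field $L$,
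\item $L^{\mathrm{ur}}$: the maximal unramified extension of a local field $L$,
\item $\Trd$, $\Nrd$: the reduced trace and the reduced norm.
\end{itemize}

\section{Exceptional sets}
\label{sec:sets}

Every ideal class of $k$ contains an ideal prime to $6d_k$. Hence we can find,
effectively,
\begin{itemize}
\item $\cS$: a finite set of non-principal primes of $k$, not dividing $6d_k$, whose
classes generate $Cl_k$.
\end{itemize}
This set is non-empty because $h>1$. Its members are split over $\Q$, because inert
primes are principal. Put
\begin{itemize}
\item $C_1(k)$: the largest of $|d_k|$ and the numbers $4\N_{\mfq}^{6h}$ for $\mfq\in\cS$,
\item $\cN$: the set of primes $p\equiv 1\bmod 4$ such that $\leg{q}{p}=-1$ for every
prime $q$ with $2<q<p/4$ which splits in $k$,
\item $P(k):=\{\,p\text{ prime}\mid p\leq C_1(k)\,\}\cup\cN$.
\end{itemize}
By quadratic reciprocity, the condition in $\cN$ says that no odd prime $q<p/4$ splits
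in both $k$ and $\Q(\sqrt p)$. So the following is a special case of
\cite[Appendix, Theorem A]{Ma}.

\begin{thm}[Goldfeld]
\label{goldfeld}
All elements of $\cN$, except at most one, are smaller than an effectively computable
constant depending only on $k$.
\end{thm}

To obtain both parts of Theorem \ref{main2}, it therefore suffices to show
\begin{equation}
\label{goal}
M^B(k)\ne\emptyset,\quad p\mid d(B),\quad p>C_1(k)\quad\Longrightarrow\quad p\in\cN.
\end{equation}

\section{Isogeny characters}
\label{sec:char}

In this section and the next, we are given
\begin{itemize}
\item $x$: a point of $M^B(k)$,
\item $p$: a prime factor of $d(B)$ with $p>13$ and $p\nmid d_k$,
\item $\mfP$: a prime of $\kb$ above $p$.
\end{itemize}
We regard $\F_{p^2}$ as a subfield of the residue field of $\mfP$, and we write $\chi$
for the mod $p$ cyclotomic character. A \textit{model} of $x$ over a field
$L\supseteq k$ is a QM-abelian surface $(A,i)$ over $L$ with moduli point $x$.
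We use the following standard facts about models.

\begin{enumerate}[\upshape (F1)]
\item A model exists over every $L$ which splits $B$ (see \cite[Theorem 1.1]{J}).
In particular, one exists over every quadratic extension of every $k_{\mfq}$.
Its group of geometric automorphisms has order $2$, $4$ or $6$ (see \cite[\S3]{AM}).
\item The Tate module $T_pA$ is free of rank one over $\cO_p:=\cO\otimes\Z_p$, so its
$\cO$-linear automorphisms are right multiplications by units of $\cO_p$.
The reduced norm of the action of $\G_L$ is the $p$-adic cyclotomic character
(see \cite{Oh}, \cite[\S\S4--5]{J}).
\item Let $L/\Q_l$ be finite. Then $A$ has good reduction over a finite Galois extension
of $L^{\mathrm{ur}}$ whose group is killed by $12$, and is cyclic if $l\geq5$
(see \cite[Proposition 3.4]{J}). If $l\ne p$ and the residue field has $N$ elements,
then the reduced trace of a Frobenius element on $T_pA$ is an integer $a$ with
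$a^2\leq 4N$ (see \cite[Theorem 3]{ST}, \cite[\S5]{J}).
\end{enumerate}

Let $\cP$ be the maximal ideal of $\cO_p$, and identify $\cO_p/\cP$ with $\F_{p^2}$.
An $\cO$-linear automorphism $g$ of $T_pA$ acts on the line $T_pA/\cP T_pA$ by a scalar
$\varrho(g)\in\F_{p^2}^{\times}$. The homomorphism $\varrho$ has pro-$p$ kernel, and
\begin{equation}
\label{charpoly}
X^2-\Trd(g)X+\Nrd(g)\equiv(X-\varrho(g))(X-\varrho(g)^p)\bmod p.
\end{equation}
In particular, a model over $L$ gives a character of $\G_L$, again written $\varrho$,
with $\varrho^{p+1}=\chi$. Up to $p$-th power, this is Jordan's isogeny character.

\begin{lem}
\label{descent}
There is a continuous character $\eta:\G_k\to\F_{p^2}^{\times}$ with $\eta^{p+1}=1$
such that, for every model of $x$ over a field $L\supseteq k$,
$$\eta|_{\G_L}=\varrho^{1-p}=\varrho^2\chi^{-1}.$$
\end{lem}

\begin{proof}
Take a model $(A,i)$ over $\kb$. Since $x$ is $k$-rational, we can choose for each
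$\sigma\in\G_k$ an isomorphism $f_\sigma:{}^\sigma(A,i)\to(A,i)$. The map
$P\mapsto f_\sigma({}^\sigma P)$ induces an $\cO$-linear automorphism $g_\sigma$ of $T_pA$.

We claim that every automorphism $u$ of $(A,i)$ is $\pm1$. The automorphism
$u'=f_\sigma\circ{}^\sigma u\circ f_\sigma^{-1}$ acts on $T_pA$ as
$g_\sigma ug_\sigma^{-1}$. So $u'u^{-1}$ lies in the pro-$p$ group $\ker\varrho$.
Its order divides $12$, hence $u'=u$. Now the tangent space of $A$ is a simple module
over $B\otimes\kb\cong\mathrm{M}_2(\kb)$. Thus $u$ acts on it by a scalar $\xi$, which is
a root of unity, and $u'$ acts by $\sigma(\xi)$. It follows that $\xi\in k$.
As $h>1$, we get $\xi=\pm1$, and so $u=\pm1$.

Consequently $f_\sigma$ is unique up to sign, and $g_\sigma g_\tau=\pm g_{\sigma\tau}$.
Since $1-p$ is even, $\eta(\sigma):=\varrho(g_\sigma)^{1-p}$ is a homomorphism, and
clearly $\eta^{p+1}=1$. A model over $L$ becomes isomorphic to $(A,i)$ over an algebraic
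closure of $L$, and by uniqueness its descent datum consists of maps $\pm f_\sigma$.
So $\sigma\in\G_L$ acts on its Tate module as $\pm g_\sigma$, which gives the formula.
Taking for $L$ a number field shows that $\eta$ is continuous.
\end{proof}

\begin{lem}
\label{away}
Let $\mfq\nmid p$ be a prime of $k$.
\begin{enumerate}[\upshape (1)]
\item The character $\eta^6$ is unramified at $\mfq$.
\item Suppose that $q=\N_{\mfq}$ is a prime number. Then there are a Frobenius element
$F_{\mfq}\in\G_k$ and an imaginary quadratic integer $\pi$ with $\pi\pib=q$ such that
$$\eta(F_{\mfq})\equiv\pi/\pib\bmod\mfP
\qquad\text{and}\qquad \eta(F_{\mfq})^{\frac{p+1}{2}}=\leg{q}{p}.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use a model over the unramified quadratic extension of $k_{\mfq}$. This field has
the same inertia group as $k_{\mfq}$, and $\eta^6=\varrho^{12}\chi^{-6}$ is trivial on
that group by (F3).

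(2) Use a model over a ramified quadratic extension $L$ of $k_{\mfq}$. A Frobenius
element $F_{\mfq}$ of $L$ is also one of $k_{\mfq}$. By (F2) and (F3), its reduced
characteristic polynomial is $X^2-aX+q$ with $a\in\Z$ and $a^2<4q$. By (\ref{charpoly}),
the complex roots can be labelled so that $\pi\equiv\varrho(F_{\mfq})$ and
$\pib\equiv\varrho(F_{\mfq})^p\bmod\mfP$. This gives the first formula. The second is
Euler's criterion, since $\eta^{(p+1)/2}=\chi^{(1-p)/2}$ on $\G_L$.
\end{proof}

By Lemma \ref{away}(1), the values of $\eta^6$ at Frobenius elements define a character
$\psi$ of the group of fractional ideals of $k$ prime to $p$.

\begin{lem}
\label{atp}
There is an integer $m$ with $|m|\leq6$ such that
$$\psi(\beta\cO_k)\equiv(\beta/\betab)^m\bmod\mfP$$
for all $\beta\in k^\times$ prime to $p$.
\end{lem}

\begin{proof}
Let $\omega_{\mfp}$ be the local Artin map at $\mfp$. As $k$ has no real place, the
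reciprocity law gives
$\psi(\beta\cO_k)=\prod_{\mfp\mid p}\eta^6(\omega_{\mfp}(\beta^{-1}))$.
If $p$ splits in $k$, then $\eta(\omega_{\mfp}(\Z_p^\times))$ is killed by $p+1$, hence by
$\gcd(p-1,p+1)=2$. So we may take $m=0$.

Let $p$ be inert. Use a model over the unramified quadratic extension of $k_{\mfp}$, and
let $I$ be the inertia group. By (F3), the model has good reduction over
$\Q_p^{\mathrm{ur}}(p^{1/12})$, whose absolute Galois group we call $I'$. Let
$\theta:I\to\F_{p^2}^\times$ and $\theta':I'\to\F_{p^2}^\times$ be the fundamental
characters of level two. They are surjective, every continuous character
$I\to\F_{p^2}^\times$ is a power of $\theta$, and
$$\theta|_{I'}=(\theta')^{12},\qquad \chi|_I=\theta^{p+1},\qquad
\theta(\omega_{\mfp}(\beta^{-1}))\equiv\beta\bmod\mfP$$
(see \cite[\S1]{Se}). Write $\varrho|_I=\theta^n$. Then $n\equiv1\bmod(p-1)$, because
$\varrho^{p+1}=\chi$.

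Raynaud's theorem \cite[Corollaire 3.4.4]{Ra} says that, for a finite flat commutative
group scheme killed by $p$ over a base of absolute ramification index $e$, inertia acts
on each simple subquotient by a product of fundamental characters with exponents between
$0$ and $e$. Apply it with $e=12$ to the quotient $T_pA/\cP T_pA$ of $A[p]$. We obtain
$$\varrho|_{I'}=(\theta')^{r+ps}\qquad\text{with }0\leq r,s\leq12.$$
(If this quotient is reducible over $\F_p$, the character has level one and we can take
$r=s$.) Hence $12n\equiv r+ps\bmod(p^2-1)$. Reduction modulo $p-1$ gives $r+s=12$, since
$p>13$. With $m=r-6$, we find
$$\eta^6|_I=\theta^{12n-6(p+1)}=\theta^{m(1-p)}.$$
As $\beta^p\equiv\betab\bmod\mfP$, the lemma follows.
\end{proof}

\section{The case where $p>C_1(k)$}
\label{sec:proof}

We now suppose
\begin{itemize}
\item $p>C_1(k)$.
\end{itemize}
This implies the conditions $p>13$ and $p\nmid d_k$ of \S\ref{sec:char}.

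\begin{prop}
\label{inN}
The prime $p$ belongs to $\cN$.
\end{prop}

The proof rests on one lemma.

\begin{lem}
\label{trivial}
The character $\psi$ is trivial.
\end{lem}

\begin{proof}
Let $\mfq\in\cS$ and $q=\N_{\mfq}$, and write $\mfq^h=\beta\cO_k$. With $\pi$ and $m$ as
in Lemmas \ref{away} and \ref{atp}, put
$$z=\pi^{12h},\qquad w=\beta^{6+m}\,\betab^{\,6-m}.$$
Each of these is an integer of an imaginary quadratic field, of absolute value $q^{6h}$.
By the two lemmas, both reduce to $q^{6h}\psi(\mfq)^h$ modulo $\mfP$. Since
$z\overline z=w\overline w=q^{12h}$ is prime to $p$, we also have
$\overline z\equiv\overline w\bmod\mfP$. Thus the rational integers $z+\overline z$ and
$w+\overline w$ are congruent modulo $p$. They differ by at most $4q^{6h}<p$, so they are
equal. Therefore
$$w=z\quad\text{or}\quad w=\overline z.$$

If $m\ne0$, then $w$ has different valuations at $\mfq$ and $\overline{\mfq}$, so
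$w\notin\Q$ and $k=\Q(w)=\Q(\pi)$. Then $\pi$ is an element of $\cO_k$ of norm $q$, and
one of $\pi,\pib$ generates $\mfq$, contrary to the choice of $\cS$. As $\cS\ne\emptyset$,
we conclude that $m=0$. So $\psi$ factors through $Cl_k$.

For each $\mfq\in\cS$ we now have $z=q^{6h}$, that is, $(\pi/\pib)^{6h}=1$. The integer
$a=\pi+\pib$ satisfies
\begin{equation}
\label{trace}
a^2=q\,(\pi/\pib+\pib/\pi+2),
\end{equation}
and the factor in parentheses is an algebraic integer. So $q$ divides $a$. Since
$a^2<4q$ and $q\geq5$, this forces $a=0$. Hence $\pi/\pib=-1$ and $\psi(\mfq)=(-1)^6=1$.
As $\cS$ generates $Cl_k$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inN}]
Let $q\ne p$ be any prime which splits in $k$, let $\mfq$ lie above it, and put
$\zeta=\eta(F_{\mfq})$. Lemma \ref{trivial} gives $\zeta^3=\pm1$. Cubing the second
formula of Lemma \ref{away}(2) gives
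$$(\zeta^3)^{\frac{p+1}{2}}=\leg{q}{p}.$$
Since $p\nmid d_k$, Dirichlet's theorem provides such a $q$ with $\leg{q}{p}=-1$.
Hence $(p+1)/2$ is odd. This means that $p\equiv1\bmod4$, and that $\zeta^3=\leg{q}{p}$
for every $q$ as above.

Suppose that $\leg{q}{p}=1$. Then $\zeta^3=1$, so $\zeta+\zeta^{-1}+2$ is $1$ or $4$.
By the identity (\ref{trace}), $p$ divides $a^2-q$ or $a^2-4q$. These integers are
non-zero because $q$ is not a square, and their absolute values are at most $4q$.
Thus $q\geq p/4$. This shows that $p\in\cN$.
\end{proof}

We have established (\ref{goal}), and with it Theorems \ref{main2} and \ref{main1}.

\section{The case where $p\in\cN$}
\label{sec:analytic}

This section is not needed for the proof above. It derives Theorem \ref{goldfeld} by a
known method (cf.\ \cite{Po}), in a form which shows where the exception comes from.
Write $\chi_D$ for the quadratic character of fundamental discriminant $D$. All implied
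constants are effective and depend at most on $k$ and $\varepsilon>0$.

\begin{prop}
\label{small}
If $p\in\cN$ and $p>|d_k|$, then $L(1,\chi_D)\ll p^{-1/20}$ for $D=p$ or $D=pd_k$.
\end{prop}

\begin{proof}
Let $X=p/4$, and consider the zeta function of $E=k(\sqrt p)$,
$$\zeta_E(s)=\zeta_{\Q}(s)L(s,\chi_{d_k})L(s,\chi_p)L(s,\chi_{pd_k})=\sum_{n\geq 1} c_nn^{-s},$$
with residue $\kappa$ at $s=1$. Every prime $q<X$ not dividing $2d_k$ has residue degree
two in $E$. So if $n<X$ and $c_n\ne0$, then $n$ is a square times a divisor of $2d_k$.
Since $c_n\ll n^\varepsilon$, we get $\sum_{n<X}c_n\ll X^{1/2+\varepsilon}$.

Burgess's bound states that $L(s,\chi_D)\ll|s||D|^{3/16+\varepsilon}$ on
$\mathrm{Re}\,s=1/2$ (see \cite[Theorem 12.9]{IK}). Hence
$\zeta_E(s)\ll|s|^4p^{3/8+\varepsilon}$ on that line. Apply Mellin inversion with the
kernel $5!\,X^s/(s(s+1)\cdots(s+5))$, and move the contour to $\mathrm{Re}\,s=1/2$:
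$$\sum_{n<X}c_n\Bigl(1-\frac nX\Bigr)^5
=\frac{\kappa X}{6}+O\bigl(X^{1/2}p^{3/8+\varepsilon}\bigr).$$
Thus $L(1,\chi_p)L(1,\chi_{pd_k})\ll\kappa\ll p^{-1/8+\varepsilon}$. Take
$\varepsilon=1/40$.
\end{proof}

Tatuzawa \cite{Ta} proved the effective bound $L(1,\chi_D)\gg|D|^{-\varepsilon}$ for all
$D$ with at most one exception. In Proposition \ref{small}, $p$ is the largest prime
factor of $D$, so $D$ determines $p$. Taking $\varepsilon=1/30$ gives
Theorem \ref{goldfeld}.

The recent preprint \cite{OAI} excludes Landau--Siegel zeros. Its explicit version
\cite[Theorem 1.1]{Gu} states that every real zero $s\in(0,1)$ of $L(s,\chi_D)$ satisfies
$(1-s)\log|D|>1/100$. This implies $L(1,\chi_D)\gg1/\log|D|$ for all $D$
(see \cite[Theorem 11.4]{MV}). If one grants that result, Proposition \ref{small} bounds
every element of $\cN$ effectively, and Theorem \ref{main2}(2) holds with no exception.

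\end{document}
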